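# (2+ε)-Approximation for Hypergraph Correlation Clustering via Hypergraph Cluster LP

Claude

*Autonomous unpublished manuscript*

## Abstract

Hypergraph Correlation Clustering, also known as Motif Correlation Clustering, replaces the signed pairs of Correlation Clustering by signed sets of up to $r$ vertices. All approximation ratios previously known for complete instances grow at least linearly in $r$.

We give a deterministic $(2+\varepsilon)$-approximation for $r$-uniform instances, for every fixed $r\ge3$. When all sizes from $2$ to $r$ are mixed, the ratio is $16/7+\varepsilon$. Both bounds hold in the presence of must-link and cannot-link pairs. Under the Unique Games Conjecture, the constant $2$ is optimal as $r\to\infty$, and with cannot-link pairs it is optimal for each $r\ge3$. The algorithm extends the cluster LP framework to hypergraphs. It samples the cluster of a pivot from the LP and keeps only the vertices that the LP places with the pivot more than half of the time.

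## 1 Introduction

**Correlation Clustering (CC)** takes a complete graph whose edges are labeled $+$ or $-$. It asks for a partition of the vertices that minimizes the number of cut positive edges plus the number of uncut negative edges [BBC04].

The standard relaxation assigns a distance to each pair, subject to triangle inequalities. The stronger **cluster LP** of Cao et al. [CCL+24] has a variable $z_S$ for every possible cluster $S$. Lee, Fan and Lee [LFL25] showed that this framework carries over to a richer objective. For Chromatic CC, they round an extended cluster LP by combining cluster sampling with a greedy pivot rule preceded by a strict-majority selection.

In many applications, the evidence concerns groups rather than pairs. Examples are regions of an image [KNKY11] and motifs of a network [LDPM17]. This leads to **Hypergraph Correlation Clustering**. Fix $r\ge2$ and a set $V$ of $n$ vertices. A *hyperedge* is any $f\subseteq V$ with $2\le|f|\le r$. The input consists of:

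- **Weights** $w_f^+,w_f^-\ge0$ with $w_f^++w_f^-=1$ for every hyperedge (the usual probability constraints), and a multiplier $\lambda_j\ge0$ for every size $j$.
- **Optional hard constraints:** a set $M$ of must-link pairs and a set $F$ of cannot-link pairs.

A clustering is *feasible* if it keeps every pair of $M$ together and separates every pair of $F$. We assume that one exists. A hyperedge is *uncut* if it lies inside one cluster. The goal is to find a feasible clustering minimizing

$$\mathrm{cost}(\mathcal C)=\underbrace{\sum_{f\text{ cut}}\lambda_{|f|}w_f^+}_{\text{positive weight that is cut}}+\underbrace{\sum_{f\text{ uncut}}\lambda_{|f|}w_f^-}_{\text{negative weight inside clusters}}.$$

The instance is *$r$-uniform* if only $\lambda_r$ is nonzero, and *unweighted* if all $w_f^\pm\in\{0,1\}$.

Without hard constraints, Gleich, Veldt and Wirth [GVW18] obtained a $4(r-1)$-approximation. The ratios of Li, Puleo and Milenkovic [LPM20] are also at least linear in $r$. To our knowledge, it was open whether any ratio independent of $r$ is achievable.

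### 1.1 Our Contributions

We remove the dependence on $r$ and determine the best constant.

**Theorem 1 (Main result).** *Let $\alpha=2$ if $\lambda_2=0$, and $\alpha=16/7$ otherwise. For every $r\ge2$ and $\varepsilon\in(0,1]$, there is a deterministic $(\alpha+\varepsilon)$-approximation algorithm for Hypergraph CC with must-link and cannot-link pairs. Its running time is $n^{2^{O(r)}/\varepsilon^2}$ times a polynomial in the input length.*

**Theorem 2 (Hardness).** *Assume the Unique Games Conjecture and $\mathrm{NP}\not\subseteq\mathrm{BPP}$. For unweighted $r$-uniform instances:*

1. *Without hard constraints, no polynomial-time algorithm achieves ratio $2-(2+o(1))\frac{\ln\ln r}{\ln r}$, where $o(1)$ is a suitable term vanishing as $r\to\infty$.*
2. *With cannot-link pairs, no polynomial-time algorithm achieves a constant ratio below $2$, for any $r\ge3$.*

The proof of Theorem 1 has two ingredients that may be useful elsewhere:

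- **One rounding for all sizes.** The random rounding step does not look at the weights or multipliers. A single inequality on $j+1$ vertices analyzes it for hyperedges of size $j$.
- **Sampling without preclustering.** We charge the error of correlated sampling directly to the LP value, so no preclustering step is needed.

We do not determine the exact threshold for a fixed $r$ without hard constraints. A gap between $2$ and $16/7$ also remains when pairs are mixed with larger hyperedges.

### 1.2 Overview of Techniques

**Extension of the cluster LP.** We measure a hyperedge $f$ by the total mass $y_f$ of the clusters containing it. Our analysis involves only boundedly many vertices at a time, so a bounded sub-cluster LP suffices (Section 2.1).

**Intersecting two roundings.** Each of the two natural roundings loses a factor that grows with $r$.

- Cluster-based rounding repeatedly draws $S$ with probability proportional to $z_S$ and removes it. Suppose $z_V=1-x$ and $z_{\{u\}}=x$ for all $u$. An $r$-set is then cut with probability $rx/(1+(r-1)x)$, while the LP cuts it to extent $x$.
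- Greedy pivoting takes all vertices $u$ with $y_{uv}>1/2$ for the pivot $v$. Suppose the LP puts each vertex in one common cluster independently with probability $0.9$. Greedy pivoting keeps every $r$-set together, although $y_f=0.9^r$.

A random choice between two roundings, as in [CCL+24, LFL25], would inherit these losses. We instead *intersect* them: we sample the pivot's cluster from the LP and apply the majority test to its members.

**Extension of the triangle analysis.** We replace triangles by *simplices*, that is, sets of $j+1$ vertices. In a simplex, at most two choices of pivot exceed their budget. If $j\ge3$, the remaining pivots pay the excess at ratio $2$ (Section 3).

**Sampling with relative error.** We condition on a few random vertices and round the rest independently. The resulting error is proportional to the LP's uncertainty around the pivot. That uncertainty is, in turn, a lower bound on the LP cost (Section 4).

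### 1.3 Related Work

For graphs, the standard LP gave ratios $4$ [CGW05], $2.5$ [ACN08] and $2.06$ [CMSY15]. Lifted relaxations broke the barrier of $2$ [CLN22, CLLN23] and led to the cluster LP [CCL+24]. García-Soriano and Schohn [GS26] recently obtained $1.387$. The framework has also been adapted to colored edges [LFL25] and pseudometric weights [FLL26].

For graphs with hard constraints, the ratio $3$ of [vZW09] was improved to $16/7$, and slightly below, by Azizeddin, Kipouridis and Varma [AKV26]. Cao and Xu [CX26b] reached the factor-two threshold; see [AKV26, CX26a] for hardness. Thus Theorem 1 gives nothing new for $r=2$.

For hypergraphs, Li et al. [LDPM17] gave a $9$-approximation for triples, and [GVW18, LPM20] treated general $r$. Fukunaga [Fuk19] gave an $O(r\log n)$-approximation for arbitrary weights and an $O(r)$-approximation for complete $r$-partite hypergraphs. Those two settings are outside our model.

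Several of our tools are borrowed:

- Pivoting and its triangle analysis come from [ACN08, CMSY15], and the derandomization follows [vZW09].
- Drawing a pivot's cluster from a lifted LP comes from [CLN22, CCL+24].
- Our majority test is modeled on the majority-color selection of [XHT+22, LFL25].
- Rounding by conditioning is due to [BRS11, RT12].

## 2 Overview of the Framework

### 2.1 Hypergraph Cluster LP

The relaxation is the following, where $\ell_f=w_f^+(1-y_f)+w_f^-y_f$:

$$\begin{aligned}\text{minimize}\quad&\sum_f\lambda_{|f|}\ell_f\\ \text{subject to}\quad&y_X=\sum_{S\supseteq X}z_S&&\forall\,\emptyset\ne X\subseteq V,\\&y_u=1&&\forall u\in V,\\&y_{uv}=1\ \ \forall uv\in M,\qquad y_{uv}=0&&\forall uv\in F,\\&z_S\ge0&&\forall\,\emptyset\ne S\subseteq V.\end{aligned}$$

Set

$$k=\lceil2^{12r+10}r^3/\varepsilon^2\rceil,\qquad K=kr+2.$$

The **bounded sub-cluster LP** keeps only the variables $y_X$ with $1\le|X|\le K$. It replaces the constraints involving $z$ by

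$$m_Y(A):=\sum_{X:\,A\subseteq X\subseteq Y}(-1)^{|X\setminus A|}y_X\ge0\qquad\forall\,\emptyset\ne A\subseteq Y,\ |Y|\le K.$$

In the cluster LP, $m_Y(A)$ equals $\sum_{S:\,S\cap Y=A}z_S$. Hence the bounded LP is also a relaxation. It has size $n^{O(K)}$, and we fix an optimal solution $y$. Note that

$$\ell_f\ge\min\{y_f,1-y_f\}.\tag{1}$$

A *block* is a connected component of $(V,M)$.

**Proposition 1.** *For each $v\in V$ there are $0/1$ variables $\xi^v_u$, $u\in V$, with $\xi^v_v=1$. They have consistent joint laws on all sets $Y\ni v$ of size at most $K$, and satisfy:*

1. *$\Pr[\xi_u^v=1\text{ for all }u\in X]=y_{X\cup\{v\}}$. In particular, $y_X$ is nonincreasing in $X$.*
2. *If $v\in X\cap X'$ and $|X\cup X'|\le K$, then $y_X+y_{X'}-y_{X\cup X'}$ is the probability that $\xi^v$ is identically $1$ on $X$ or on $X'$. Hence it is at most $1$.*
3. *If $u,w$ lie in the same block, then $\xi^v_u=\xi^v_w$ almost surely.*

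*Proof.* Möbius inversion gives $y_X=\sum_{A:\,X\subseteq A\subseteq Y}m_Y(A)$. Since $y_v=1$, the numbers $m_Y(A)$ with $v\in A$ form a probability distribution. Let $\xi^v$ be the indicator vector of $A$. This gives item 1. The probabilities in item 1 determine the law and do not depend on $Y$, so the laws are consistent. Item 2 is inclusion–exclusion.

For $uw\in M$, the equalities $y_{uw}=y_u=y_w=1$ force $m_Y(A)=0$ whenever $u,w\in Y$ and $A$ contains exactly one of them. Item 3 follows by transitivity. ∎

We think of $\xi^v$ as the LP's random cluster of $v$.

### 2.2 Algorithmic Framework

Call $u$ and $v$ *close* if $y_{uv}>1/2$, with the convention $y_{vv}=1$. Let $U$ be the set of unclustered vertices, which will always be a union of blocks. For $v\in U$, define

$$B_v=\{u\in U: u\text{ is close to }v\}.$$

By Proposition 1, $B_v$ is a union of blocks. Any $u,w\in B_v$ satisfy $y_{uw}\ge y_{uv}+y_{wv}-1>0$, so $B_v$ contains no cannot-link pair.

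Ideally, we would output $\{u\in B_v:\xi^v_u=1\}$. The joint law of all these variables is not available, so we use an approximation $C_v$. For $f\subseteq B_v$ with $|f|\le r$, let $\mathrm{err}(v,f)$ be the total variation distance between the laws of $C_v\cap f$ and $\{u\in f:\xi_u^v=1\}$.

**Theorem 3 (Cluster sampling).** *For every nonempty union of blocks $U$, there are random sets $C_v$, $v\in U$, with the following properties.*

1. *$C_v$ is a union of blocks, $v\in C_v\subseteq B_v$, and $\Pr[u\in C_v]=y_{uv}$ for all $u\in B_v$.*
2. *The law of $C_v$ is an explicit mixture of $n^{O(K)}$ distributions, each of which includes the blocks independently.*
3. *For each $2\le j\le r$,*
$$\sum_{v\in U}\sum_{f\in\binom{B_v}{j}}\mathrm{err}(v,f)\le\frac\varepsilon4\sum_{v\in U}\sum_{f\in\binom Uj}\ell_f\Pr[f\cap C_v\ne\emptyset].$$

We prove Theorem 3 in Section 4. It gives the following algorithm, whose output is always feasible.

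> **Algorithm 1: Majority-Pivot Rounding**
>
> Set $U\leftarrow V$. While $U\ne\emptyset$:
> 1. Choose $v\in U$ uniformly at random.
> 2. Draw $C=C_v$ as in Theorem 3.
> 3. Output $C$ as a cluster and set $U\leftarrow U\setminus C$.

## 3 Simplex Analysis

Fix one iteration. It decides exactly those hyperedges $f\subseteq U$ that meet $C$. Summing over these hyperedges, define

$$ALG(C)=\sum_{f\subseteq C}\lambda_{|f|}w_f^-+\sum_{f\not\subseteq C}\lambda_{|f|}w_f^+,\qquad LP(C)=\sum_f\lambda_{|f|}\ell_f.$$

For a pivot $v$ and a hyperedge $f\subseteq U$, we define reference probabilities $\kappa$ that $f$ is contained in the cluster and $\tau$ that $f$ meets it:

- If $f\subseteq B_v$, let $\kappa=y_{f\cup\{v\}}$ and $\tau=\Pr[\xi_u^v=1\text{ for some }u\in f]$.
- Otherwise, let $\kappa=0$ and $\tau=\Pr[f\cap C_v\ne\emptyset]$. These are the true probabilities.

Set

$$g(v,f)=\min\{\kappa-(2y_f-1)\tau,\ \ 2y_f\tau-\kappa\},\qquad h(v,f)=\min\{y_f,1-y_f\}\,\tau.$$

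The two entries of $g$ are the unused budgets at ratio $2$ for a positive and a negative hyperedge, respectively.

**Lemma 1.** *Suppose that, for every $j$ with $\lambda_j>0$,*

$$\sum_{v\in U}\sum_{f\in\binom Uj}\big(g(v,f)+(\alpha-2)h(v,f)\big)\ge0.\tag{2}$$

*Then $\mathbb E[ALG(C)]\le(\alpha+\varepsilon)\,\mathbb E[LP(C)]$.*

*Proof.* The contribution of $f$ to $\alpha LP(C_v)-ALG(C_v)$ is $\lambda_{|f|}$ times a function of $C_v\cap f$ with values in $[-1,\alpha]$. Under the reference probabilities, this function has mean

$$\alpha\ell_f\tau-w_f^+(\tau-\kappa)-w_f^-\kappa=w_f^+\big(\kappa-(2y_f-1)\tau\big)+w_f^-\big(2y_f\tau-\kappa\big)+(\alpha-2)\ell_f\tau.$$

By (1), this is at least $g(v,f)+(\alpha-2)h(v,f)$.

The true mean is the same if $f\not\subseteq B_v$. Otherwise it differs by at most $(\alpha+1)\,\mathrm{err}(v,f)\le4\,\mathrm{err}(v,f)$. Summing over $v$ and $f$ and applying (2) and Theorem 3(3) gives

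$$\mathbb E[\alpha LP(C)-ALG(C)]\ge-\varepsilon\,\mathbb E[LP(C)].\qquad∎$$

It remains to prove (2). We first treat the terms in which the pivot belongs to the hyperedge.

**Lemma 2.** *If $v\in f$, then $g(v,f)\ge0$.*

*Proof.* Here $\tau=1$. If $f\subseteq B_v$, then $\kappa=y_f$ and $g=\min\{1-y_f,y_f\}$. Otherwise $\kappa=0$ and $y_f\le1/2$, so $g=\min\{1-2y_f,2y_f\}\ge0$. ∎

We group the remaining terms by the simplex $Q=f\cup\{v\}$.

**Lemma 3.** *Let $Q\subseteq U$ have size $j+1$, where $2\le j\le r$. Write $g_v,h_v,\kappa_v,\tau_v$ for the values at $(v,Q\setminus\{v\})$. Then*

$$\sum_{v\in Q}g_v\ge0\quad\text{if }j\ge3,\qquad\qquad\sum_{v\in Q}\Big(g_v+\frac27h_v\Big)\ge0\quad\text{if }j=2.$$

*Proof.* Put $q=y_Q$ and $\eta_v=y_{Q\setminus\{v\}}\ge q$. Call $v$ *full* if $Q\subseteq B_v$. Thus $\kappa_v=q$ if $v$ is full, and $\kappa_v=0$ otherwise.

For distinct $u,v,w\in Q$, Proposition 1(2) at the pivot $u$ gives

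$$y_{uv}+\eta_v-q\le1,\qquad\eta_v+\eta_w-q\le1.\tag{3}$$

Each of the sets $\{u,v\}$, $Q\setminus\{v\}$ and $Q\setminus\{w\}$ contains $u$ and another vertex of $Q$. Therefore, if $u$ is full, the same proposition gives

$$\tau_u\ge y_{uv}+\eta_v-q,\qquad\tau_u\ge\eta_v+\eta_w-q.\tag{4}$$

The second entry of $g_v$ is never negative. This is clear if $\kappa_v=0$. If $v$ is full, then $\tau_v>1/2$, and the entry is at least $q(2\tau_v-1)$.

Call $v$ *bad* if $g_v<0$. If no vertex is bad, we are done. Otherwise, fix a bad vertex $v$. Its first entry is negative, so

$$s:=\eta_v-\tfrac12>0\qquad\text{and}\qquad\tau_v>0.$$

Let $N$ be the set of vertices of $Q\setminus\{v\}$ that are close to $v$. It is nonempty because $\tau_v>0$. Since $\eta_v>1/2$, all pairs in $Q\setminus\{v\}$ are close. Hence every $u\in N$ is full.

Applying (3) to any $u\in N$ shows that $q>s$. By (4) and $y_{uv}\ge q$, the second entry of $g_u$, for $u\in N$, is at least

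$$q(2\tau_u-1)\ \ge\ 2q(s+y_{uv}-q)\ =\ 2s\,y_{uv}+2(q-s)(y_{uv}-q)\ \ge\ 2s\,y_{uv}.\tag{5}$$

We distinguish three cases.

**Case 1: $v$ is full.** Then $N=Q\setminus\{v\}$. Put $\beta=2s-q$. We have $g_v\ge-\beta$, so $\beta>0$. Also $\beta<s<q$.

For $u\in N$, the second entry of $g_u$ exceeds $s$ by (5). By (3), we have $\eta_u\le1+q-\eta_v$. So the first entry is at least

$$\min\{q,\ q+1-2\eta_u\}\ge\min\{q,\ 2s-q\}=\beta.$$

Thus $g_u\ge\beta$ for every $u\in N$, and the sum is at least $(j-1)\beta>0$.

In the other two cases, $v$ is not full. Some $w\in Q$ is then not close to $v$, so $q\le1/2$. For $u\in N$, the set $Q\setminus\{u\}$ contains both $v$ and $w$, so $\eta_u\le1/2$. The first entry of $g_u$ is therefore at least $q$. With (5), this gives

$$g_v=-2s\tau_v,\qquad g_u\ge q(2\tau_u-1)\ge2s\,y_{uv}\quad\forall u\in N.\tag{6}$$

**Case 2: $v$ is not full and is the only bad vertex.** Theorem 3(1) and a union bound give $\tau_v\le\sum_{u\in N}y_{uv}$. By (6), $g_v+\sum_{u\in N}g_u\ge0$. All other terms are nonnegative.

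**Case 3: $v$ is not full and some $w\ne v$ is bad.** By (6), $w\notin N$, so $w$ is not full either. Put $s'=\eta_w-1/2>0$ and $\sigma=s+s'$. All pairs in $Q\setminus\{w\}$ are close, so $N=Q\setminus\{v,w\}$.

By (3), we have $\sigma\le q\le1/2$. By (4), we have $\tau_u\ge1+\sigma-q$ for $u\in N$. Hence (6) gives

$$g_u\ge q(1+2\sigma-2q)=\sigma+(q-\sigma)(1-2q)\ge\sigma\qquad\forall u\in N.$$

Meanwhile, $g_v+g_w=-2s\tau_v-2s'\tau_w\ge-2\sigma$. If $j\ge3$, then $|N|\ge2$, and the sum is nonnegative.

Finally, let $j=2$ and $N=\{u\}$. Now $\tau_v=y_{uv}=\frac12+s'$ and $\tau_w=y_{uw}=\frac12+s$, so

$$g_u+g_v+g_w\ge-4ss'\ge-\sigma^2.$$

We also have

$$h_v+h_w=\tfrac12-2ss'\ge\tfrac12-\tfrac{\sigma^2}2,\qquad h_u\ge q(1+\sigma-q)=\sigma+(q-\sigma)(1-q)\ge\sigma.$$

The required sum is therefore at least

$$-\sigma^2+\frac27\Big(\frac12+\sigma-\frac{\sigma^2}2\Big)=\frac{(1-2\sigma)(1+4\sigma)}7\ge0.\qquad∎$$

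**Proof of Theorem 1.** Lemmas 2 and 3 give (2). By Lemma 1, the quantity $(\alpha+\varepsilon)LP(C)-ALG(C)$ has nonnegative expectation in every iteration.

To derandomize, enumerate the pivots and the mixture components of Theorem 3(2). Choose one with nonnegative conditional expectation, and then fix its blocks one at a time by the method of conditional expectations. These expectations can be computed term by term, since each term depends on at most $r$ blocks. The resulting cluster satisfies $ALG(C)\le(\alpha+\varepsilon)LP(C)$.

Each hyperedge is decided in exactly one iteration. The total cost is thus at most $(\alpha+\varepsilon)\sum_f\lambda_{|f|}\ell_f\le(\alpha+\varepsilon)\,\mathrm{opt}$. There are at most $n$ iterations, and $K=2^{O(r)}/\varepsilon^2$. ∎

## 4 Construction of the Cluster Distribution

This section proves Theorem 3. For a pivot $v$, write $\xi=\xi^v$ and

$$b_v=|B_v|,\qquad x_u=1-y_{uv},\qquad\bar x_v=\frac1{b_v}\sum_{u\in B_v}x_u.$$

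### 4.1 Cluster Sampling

> **Algorithm 2: Sampling the Cluster of $v$**
>
> 1. If $b_v\le K$, draw $(\xi_u)_{u\in B_v}$ from its joint law and return $\{u:\xi_u=1\}$.
> 2. Otherwise, choose $t\in\{0,\dots,k-1\}$ and *seeds* $u_1,\dots,u_{tr}\in B_v$, independently and uniformly.
> 3. Draw the values of $\xi$ at the seeds from their joint law.
> 4. Include each block of $B_v$ independently with probability $\Pr[\xi_u=1\mid\text{seed values}]$, where $u$ is any vertex of the block.

Step 4 is well defined by Proposition 1(3). Items 1 and 2 of Theorem 3 follow directly from the construction. If $b_v\le K$, all errors are zero, so we now consider $b_v>K$.

**Lemma 4.** *If $b_v>K$ and $2\le j\le r$, the average of $\mathrm{err}(v,f)$ over $f\in\binom{B_v}j$ is at most $\delta\bar x_v$, where $\delta=4r^{3/2}/\sqrt k$.*

*Proof.* Let $u,u_1,u_2,\dots$ be independent uniform elements of $B_v$. For $0\le i\le kr$, define

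$$\varphi(i)=\mathbb E\big[\mathrm{Var}(\xi_u\mid\xi_{u_1},\dots,\xi_{u_i})\big].$$

This involves at most $K$ vertices, including $v$. The function $\varphi$ is nonnegative and nonincreasing, and $\varphi(0)\le\bar x_v$.

Use $u_1,\dots,u_{tr}$ as the seeds, and put $a_i=u_{tr+i}$. For $1\le i\le j$, define

$$W_i=\mathbb E[\xi_{a_i}\mid\text{seed values},\xi_{a_1},\dots,\xi_{a_{i-1}}]-\mathbb E[\xi_{a_i}\mid\text{seed values}].$$

For fixed $t$, the law of total variance gives

$$\mathbb E[W_i^2]=\varphi(tr)-\varphi(tr+i-1)\le\varphi(tr)-\varphi(tr+r).$$

Averaging over $t$ yields $\mathbb E[W_i^2]\le\bar x_v/k$.

Let $\mathcal E_i$ be the event that $\xi_{a_1},\dots,\xi_{a_{i-1}}$ are not all $1$. Then $\Pr[\mathcal E_i]\le r\bar x_v$. Conditioned on $t$, the sampled vertices and the seed values, $W_i$ has mean zero and is constant outside $\mathcal E_i$. Its absolute mass outside $\mathcal E_i$ is therefore at most its absolute mass on $\mathcal E_i$. By Cauchy–Schwarz,

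$$\mathbb E|W_i|\le2\,\mathbb E\big[|W_i|\mathbf 1_{\mathcal E_i}\big]\le2\sqrt{\frac{\bar x_v}k\cdot r\bar x_v}=2\bar x_v\sqrt{r/k}.\tag{7}$$

Suppose that $a_1,\dots,a_j$ are distinct. Given the seed values, couple $\xi$ with the indicator vector of $C_v$ on these vertices, one coordinate at a time. If $a_i$ shares a block with an earlier coordinate, both laws copy the earlier value. Otherwise, their conditional probabilities of $1$ differ by $|W_i|$. Hence $\mathrm{err}(v,\{a_1,\dots,a_j\})$ is at most the expectation of $\sum_i|W_i|$ given $a_1,\dots,a_j$.

Since $b_v>K\ge r^2$, the $a_i$ are distinct with probability at least $1/2$. Conditioned on this event, they form a uniform $j$-subset of $B_v$. By (7), the average error is at most $2\cdot r\cdot2\bar x_v\sqrt{r/k}=\delta\bar x_v$. ∎

### 4.2 Charging the Sampling Error

We next show that the LP pays for $\bar x_v$ on the hyperedges through $v$.

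**Lemma 5.** *If $b_v>K$ and $1\le m\le r-1$, the average of $\ell_{A\cup\{v\}}$ over $A\in\binom{B_v\setminus\{v\}}m$ is at least $64^{-m}\bar x_v$.*

*Proof.* Fix $Y\subseteq B_v\setminus\{v\}$ of size $3m$, and let $u^*\in Y$ maximize $x_u$. We claim that some $m$-subset $A$ of $Y$ satisfies

$$\ell_{A\cup\{v\}}\ge8^{-m}x_{u^*}.\tag{8}$$

We use (1), together with $1-y_{A\cup\{v\}}\ge\max_{u\in A}x_u$. Recall that every $x_u$ is below $1/2$. Call $u$ *light* if $x_u\le1/(4m)$.

Suppose first that $Y\setminus\{u^*\}$ contains $m-1$ light vertices. Let $A$ consist of these vertices and $u^*$. A union bound gives $y_{A\cup\{v\}}\ge1/4$. Thus $\ell_{A\cup\{v\}}\ge\min\{1/4,x_{u^*}\}\ge x_{u^*}/2$, which proves (8).

Otherwise, $Y$ contains a set $Y'$ of $2m$ vertices that are not light. The sum $\sum_{u\in Y'}\xi_u$ is an integer in $[0,2m]$ with mean greater than $m$. It is therefore at least $m$ with probability at least $1/(m+1)$. Consequently, some $m$-subset $A$ of $Y'$ has

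$$y_{A\cup\{v\}}\ge\frac1{(m+1)4^m}\ge8^{-m}.$$

Also $1-y_{A\cup\{v\}}>1/(4m)\ge8^{-m}$. This again proves (8).

Now choose $Y$ uniformly, and then choose a uniform $m$-subset of $Y$. This produces a uniform $m$-subset of $B_v\setminus\{v\}$. There are $\binom{3m}m\le8^m$ choices within $Y$, and $\mathbb E[x_{u^*}]\ge\bar x_v$. The lemma follows. ∎

**Proof of Theorem 3(3).** Let $E_j$ be the left-hand side, and let $L_j$ be the double sum on the right-hand side. By Lemma 4,

$$E_j\le\delta\sum_{v:\,b_v>K}\bar x_v\,\frac{b_v}j\binom{b_v-1}{j-1}.$$

Closeness is symmetric, so each pivot $p\in B_v$ includes $v$ with probability greater than $1/2$. Thus $\sum_{p\in U}\Pr[f\cap C_p\ne\emptyset]\ge b_v/2$ for every $v\in f$. Averaging this bound over $v\in f$ and applying Lemma 5 gives

$$L_j\ge\sum_{v\in U}\frac{b_v}{2j}\sum_{f\in\binom Uj:\,v\in f}\ell_f\ \ge\ \frac{64^{-r}}2\sum_{v:\,b_v>K}\bar x_v\,\frac{b_v}j\binom{b_v-1}{j-1}.$$

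Our choice of $k$ ensures $\delta\le\varepsilon/(8\cdot64^r)$. Hence $E_j\le2\cdot64^r\delta L_j\le\varepsilon L_j/4$. ∎

## 5 Hardness of Approximation

Both parts of Theorem 2 follow from Vertex Cover. Write $\mathrm{vc}(G)$ for the minimum size of a vertex cover of $G$. All instances below are unweighted and $r$-uniform, with $\lambda_r=1$.

**Lemma 6.** *Let $r\ge3$, and let $G$ have maximum degree at most $r$. There is a polynomial-time constructible instance without hard constraints such that $\mathrm{opt}=\mathrm{vc}(G)$. Every clustering can be converted into a vertex cover of size at most its cost.*

*Proof.* Create one point for each edge of $G$, and $r-\deg(a)$ private points for each vertex $a$. Let $f_a$ consist of the edges incident to $a$ and its private points. The sets $f_a$ are positive, and all other $r$-sets are negative. Two of the sets $f_a$ share one point if their vertices are adjacent, and are disjoint otherwise.

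Given a vertex cover, use the sets $f_a$ with $a$ outside the cover as clusters. Make all remaining points singletons. The cost equals the size of the cover.

Conversely, suppose a cluster $S$ contains $p\ge2$ positive sets. Then $|S|\ge2r-1\ge5$. Each point lies in at most two positive sets, so $rp\le2|S|$. Therefore

$$\binom{|S|}r\ge\binom{|S|}2\ge2|S|\ge2p.$$

Thus $S$ contains at least $p$ negative sets, and splitting it into singletons does not increase the cost. After all such splits, the uncut positive sets are pairwise disjoint. The cut positive sets then form a vertex cover. ∎

For $G=K_{r+1}$, setting $z_{f_a}=1/2$ for all $a$ gives an LP solution of value $(r+1)/2$, while $\mathrm{opt}=r$. So the integrality gap of the hypergraph cluster LP is at least $2r/(r+1)$.

**Lemma 7.** *For fixed $r\ge3$ and $\gamma>0$, a $\rho$-approximation for instances with cannot-link pairs gives a $\rho e^\gamma$-approximation for Vertex Cover.*

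*Proof.* Let $G$ have $\nu$ vertices. Add a set $P$ of $r+\lceil r\nu/\gamma\rceil$ new points. Make every $r$-set positive, and set $F=E(G)$.

In any feasible clustering, for each $A\in\binom P{r-1}$, the vertices $a$ of $G$ for which $A\cup\{a\}$ is cut form a vertex cover. A clustering of cost $c$ therefore yields a cover of size at most $c/\binom{|P|}{r-1}$.

On the other hand, cluster $P$ with a maximum independent set, and leave the other vertices as singletons. This costs at most

$$\mathrm{vc}(G)\binom{|P|+\nu-1}{r-1}\le e^\gamma\,\mathrm{vc}(G)\binom{|P|}{r-1}.\qquad∎$$

**Proof of Theorem 2.** Under the stated assumptions, Vertex Cover in graphs of maximum degree $d$ is hard to approximate within $2-(2+o_d(1))\frac{\ln\ln d}{\ln d}$ [AKS11]. In general graphs, it is hard to approximate within any constant below $2$ [KR08]. Apply Lemmas 6 and 7, respectively. ∎

A recent preprint [Ope26] announces NP-hardness of every constant factor below $2$ for Vertex Cover. With Lemma 7, that result would give Theorem 2(2) assuming only $\mathrm P\ne\mathrm{NP}$.
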